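\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\RG}{\mathrm{G}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Bil}{\mathrm{Bil}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\sgn}{\mathrm{sgn}}
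\newcommand{\quo}{\backslash}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}{\overline}

\begin{document}

\title[Local Factors for $\Ad(\GL_3)$]{On the Local Factors of Ginzburg's Integral for the Adjoint Representation of $\GL_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 22E45, 22E50}
\keywords{Rankin--Selberg integral, adjoint $L$-function, local gamma factor, test vector, multiplicity one}

\begin{abstract}
Ginzburg's Rankin--Selberg integral on $\RG_2$ represents the partial adjoint $L$-function of $\GL_3$. Tian proved that its archimedean local integrals are meromorphic and satisfy a functional equation, and posed the problem of finding their greatest common divisor. In this paper we determine the local factors of these integrals over every local field of characteristic zero, for every irreducible generic representation and every twisting character. The gamma factor is the Artin factor, the integral of every good section is an entire multiple of the Artin $L$-factor, and this $L$-factor is itself a single integral with $K$-finite data. In the archimedean uniqueness theorem we replace the unspecified exceptional set by an explicit one, independent of the representation, and we show that exceptions do occur.
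\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Notations}

\subsection{The Adjoint $L$-function for $\GL_3$}

A Rankin--Selberg integral gives access to a complete $L$-function only when its local integrals are understood at every place. Since Tate's thesis \cite{Ta} this has meant three things. The local functional equation should produce the expected gamma factor, the expected $L$-factor should account for all poles, and this $L$-factor should be attained. We prove all three for the integral by which D.~Ginzburg \cite{Gin} represented the adjoint $L$-function of $\GL_3$.

Throughout, $F$ is a local field of characteristic zero with normalized absolute value $\nu=\abs{\ }$. If $F$ is non-archimedean, $q$ is the order of its residue field. We fix an additive character $\psi\neq1$, the self-dual measure $dt$, and $d^\times t=dt/\abs{t}$. For a character $\eta$ of $F^\times$, not necessarily unitary, define $\Re\eta$ by $\abs{\eta}=\nu^{\Re\eta}$, and put $L(\eta)=L(0,\eta)$, $\gamma(\eta)=\gamma(0,\eta,\psi)$. We call $\eta$ \emph{algebraic} if it is $t^m$ (for $F=\BR$), $t^m\bar t^{m'}$ (for $F=\BC$) or $1$ (for non-archimedean $F$), with $m,m'\in\BZ$. We call $\eta$ \emph{singular} if $L(\eta)=\infty$, which means that $\eta$ is algebraic with $m,m'\le0$. With $\hat\Phi(y)=\int\Phi(x)\psi(xy)dx$, Tate's functional equation reads
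\begin{equation}\label{tate}
\int_F\hat\Phi(t)\eta^{-1}(t)\,dt=\gamma(\eta)\int_{F^\times}\Phi(t)\eta(t)\,d^\times t,\qquad
\gamma(\eta)\gamma(\eta^{-1}\nu)=\eta(-1).
\end{equation}
If $\Re\eta_1,\Re\eta_2>0$ and $\Re\eta_1\eta_2<1$, we also have the absolutely convergent beta integral (\cite[Chapter 2]{GGPS})
\begin{equation}\label{beta}
\int_F\eta_1(t)\eta_2(1-t)\frac{dt}{\abs{t(1-t)}}=\frac{\gamma(\eta_1\eta_2)}{\gamma(\eta_1)\gamma(\eta_2)}.
\end{equation}

Let $\pi$ be an irreducible generic smooth representation of $\GL_3(F)$, of Casselman--Wallach type if $F$ is archimedean. Its central character is arbitrary. Fix a unitary character $\chi$ and write
\[
\om=\chi\nu^s,\qquad \om'=\om^{-1}\nu=\chi^{-1}\nu^{1-s}.
\]
The Artin factors attached to $\pi$ by the local Langlands correspondence are abbreviated as
\[
L(\om,\pi)=L(s,\pi,\Ad\otimes\chi)=\frac{L(s,\pi\times\pi^\vee\chi)}{L(s,\chi)},\qquad
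\gamma(\om,\pi)=\gamma(s,\pi,\Ad\otimes\chi,\psi).
\]
Thus $\gamma(\om,\pi)$ is $L(\om',\pi)/L(\om,\pi)$ times an entire function without zeros.

\subsection{Some Basic Structures of $\RG_2$}

The split group $\RG_2$ has roots $\pm\eps_i$ and $\eps_i-\eps_j$, where $\eps_1+\eps_2+\eps_3=0$. As in \cite{Ti}, the simple roots are $\alpha=\eps_2$ and $\beta=\eps_1-\eps_2$. The long roots generate $G=\SL_3(F)$. Let $B=TN$ and $\bar B=T\bar N$ be the upper and lower triangular subgroups of $G$, and let $E_{ij}$ be the matrix units. Let $P\subset \RG_2(F)$ be the stabilizer of the highest root line $FE_{13}$ and $U$ its unipotent radical, and let $\bar P,\bar U$ be the opposite groups. A Chevalley basis $\{X_\vartheta\}$ fixes the measures on unipotent groups and a maximal compact subgroup $K_2$ of $\RG_2(F)$. Put $K=K_2\cap G$. We write $g\xi$ for the adjoint action, and we choose the signs so that
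\[
\xi_0:=\exp(X_\alpha)E_{12}=E_{12}+X_{\alpha+\beta}+X_{2\alpha+\beta}-E_{23}.
\]
Let $\langle\ ,\ \rangle$ be the invariant form on $\mathfrak g_2$ that extends the trace form of $\fsl_3$.

We work on the cone $\CO=\RG_2(F)E_{13}$ and on $X=\CO/F^\times=\RG_2(F)/P$. For $\xi\in\CO$, let $x_0,x_1,x_2$ be the coefficients of $E_{13},X_{\alpha+\beta},X_{2\alpha+\beta}$ in $\xi$. The element $\diag(t_1,t_2,t_3)\in T$ multiplies them by $t_1/t_3$, $t_1$, $t_3^{-1}$. Put
\[
z(n)=n_{12}+n_{23}\quad(n\in N),\qquad N_2=\ker z,\qquad h(t)=\diag(t,1,t^{-1}),\qquad H=N_2\,h(F^\times).
\]

\begin{lemma}\label{geom}
\begin{enumerate}
\item The map $\bar u\mapsto\bar uE_{13}$ identifies $\bar U$ with $\{x_0=1\}\subset\CO$. The subgroup $\bar N$ is normal in $\bar U$, and $(x_1,x_2)$ gives a measure preserving isomorphism $\bar U/\bar N\cong F^2$. The $x_l$ are $\bar N$-invariant, and $\bar B\times F^\times$ is transitive on $\{x_0x_1x_2\ne0\}$.
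\item We have $n\xi_0=\xi_0-z(n)E_{13}$ for $n\in N$, and $h(t)\xi_0=t\xi_0$.
\item The group $G$ has two orbits on $X$: the closed orbit $X^c=G[E_{13}]\cong G/B$ and the open orbit $X^\circ=G[\xi_0]\cong G/H$.
\end{enumerate}
\end{lemma}

Parts (1) and (2) follow from the Bruhat decomposition and the commutation relations. Part (3) is due to Ginzburg; see \cite[Lemma 5.1]{Ti}.

If $\Phi(t\xi)=\abs{t}^{-3}\Phi(\xi)$, then $\int_X\Phi:=\int_{\bar U}\Phi(\bar uE_{13})d\bar u$ is $\RG_2(F)$-invariant. We give $\CO$ the invariant measure $d\xi=\abs{t}^3d^\times t\,d\bar u$, where $\xi=t\bar uE_{13}$, and transport it to $N_2\quo G$ by $g\mapsto g^{-1}\xi_0$.

\subsection{Ginzburg's Local Integrals and Earlier Work}

Let $I(\om)$ be the space of smooth functions on $\CO$ with $f(t\xi)=\om(t)^{-1}\abs{t}^{-1}f(\xi)$, on which $\RG_2(F)$ acts by $(gf)(\xi)=f(g^{-1}\xi)$. A section $f_s\in I(\chi\nu^s)$ is called standard, holomorphic or meromorphic if its restriction to $K_2E_{13}$ is constant, entire or meromorphic in $s$. Let $\CW(\pi,\psi)$ be the Whittaker model of $\pi$ for the character $\psi\circ z$ of $N$. The local integral and the intertwining operator $M(\om):I(\om)\to I(\om')$ are
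\[
Z(W,f)=\int_{N_2\quo G}W(g)f(g^{-1}\xi_0)\,dg,\qquad
(M(\om)f)(\xi')=\int_Xf(\xi)\,(\om\nu^{-2})(\langle\xi,\xi'\rangle).
\]
If $\chi=1$ and $s=3s'-1$, the map $f\mapsto f(g^{-1}E_{13})$ identifies $I(\om)$ with $\Ind_P^{\RG_2}\delta_P^{s'-1/2}$, and $Z$ and $M$ with the integral and the operator of \cite{Ti}. Put
\[
d(\om)=L(\om\nu)L(\om^2)L(\om^3),\qquad
M^*(\om)=\gamma(\om\nu^{-1})\gamma(\om^2\nu^{-1})\gamma(\om^3\nu^{-2})M(\om).
\]

Ginzburg \cite{Gin} showed that $Z=L(\om,\pi)/d(\om)$ for unramified non-archimedean data. For archimedean $F$, $\chi=1$ and trivial central character, F.~Tian \cite[Theorems 1.6 and 1.7]{Ti} proved that $Z$ continues meromorphically as a continuous bilinear form, and that invariant bilinear forms are unique for $s$ outside a discrete set depending on $\pi$. This gives a functional equation with an undetermined factor. The same paper poses the g.c.d.\ problem: to show that the $L$-factor controls the poles, and that it is attained by smooth, or even $K$-finite, data.

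J.~Hundley and Q.~Zhang \cite{HZ} proved the existence of a non-archimedean functional equation and stated the expectation that its factor is the Artin factor. They also compared the integrals with the $L$-factor in a right half plane, and they record Tian's computation of the gamma factor for principal series of $\GL_3(\BR)$. The closest work is that of T.~Ishii \cite{Is}. For every irreducible generic representation of $\GL_3(\BR)$ and $\chi=1$ (and also $\chi=\sgn$ for the generalized principal series), Ishii constructs explicit $K$-finite data whose integral is the $L$-factor, and deduces the untwisted real gamma factor. The results of \cite{Is} do not bound the poles of the other integrals, and they concern $F=\BR$ only.

\subsection{Main Results and Organization of this Paper}

The factor $d(\om)$ shows that sections with poles have to be allowed. We use the good sections of Piatetski-Shapiro, Rallis and Ikeda \cite{PSR,Ik}, in the following form.

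\begin{defn}
A meromorphic section $f_s$ is \emph{good} if $f_s$ has no pole in $\Re s\ge\frac12$ and $M^*(\om)f_s$ has no pole in $\Re s\le\frac12$.
\end{defn}

We will see in Section \ref{sec:poles} that every holomorphic section is good, and that $M^*$ preserves goodness.

\begin{thm}\label{main}
Let $F$ be a local field of characteristic zero, $\pi$ an irreducible generic representation of $\GL_3(F)$, and $\chi$ a unitary character. For $W\in\CW(\pi,\psi)$ and a good section $f_s$, the integral $Z(W,f_s)$ converges for large $\Re s$ and continues meromorphically to $\BC$. Moreover:
\begin{enumerate}
\item $Z(W,M^*(\om)f_s)=\gamma(s,\pi,\Ad\otimes\chi,\psi)\,Z(W,f_s)$.
\item The quotient $Z(W,f_s)/L(s,\pi,\Ad\otimes\chi)$ is entire. For holomorphic sections, its value at any point $s_0$ is a continuous bilinear form in $(W,f_{s_0})$.
\item For every $K$-finite $W$ with $W|_G\ne0$ there is a $K_2$-finite good section $f_s$ such that
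\[
Z(W,f_s)=L(s,\pi,\Ad\otimes\chi).
\]
\end{enumerate}
\end{thm}

For principal series, the proof shows that the quotient in (2) is entire jointly in $s$ and the inducing parameters. By (1), the factor defined in \cite{Ti} is
\[
\Gamma(s',\pi,\Ad,\psi)=\frac{\gamma(3s'-1,\pi,\Ad,\psi)}{\gamma(3s'-2,1,\psi)\,\gamma(6s'-3,1,\psi)\,\gamma(9s'-5,1,\psi)}.
\]

Our second theorem concerns the space $\Bil_G(\pi,I(\om))$ of continuous $G$-invariant bilinear forms.

\begin{thm}\label{unique}
Let $F$ be archimedean.
\begin{enumerate}
\item If neither $\om^2$ nor $\om^3$ is singular, and in particular if $\Re s>0$, then $\Bil_G(\pi,I(\om))$ has dimension one for every irreducible generic $\pi$.
\item Suppose that $\om^2$ or $\om^3$ is singular. Assume that $\om\ne1$ if $F=\BR$, and that $\om$ is not singular if $F=\BC$. Then $\dim\Bil_G(\pi,I(\om))\ge2$ for some irreducible generic $\pi$ with trivial central character.
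\end{enumerate}
\end{thm}

\begin{rk}
Thus uniqueness for all $s$ is false. We do not decide whether it holds at the characters excluded in (2). They play no special role in Theorem \ref{main}, which has no exceptions.
\end{rk}

Section \ref{sec:conv} treats convergence. In Section \ref{sec:mero} we show that, for a principal series, $Z$ differs by a single Tate gamma factor from the integral of $f$ against powers of $x_0,x_1,x_2$. Comparing a Rankin--Selberg integral with such an open orbit integral is the method of Li, Liu, Su and Sun \cite{LLSS}; see also \cite{JLST}. Sections \ref{sec:fe}, \ref{sec:poles} and \ref{sec:test} prove the three parts of Theorem \ref{main}. The passage from tempered to generic representations and the use of globalization follow the pattern of Beuzart-Plessis's work on Asai integrals \cite{BP}. Theorem \ref{unique} is proved in Section \ref{sec:unique}. Its counterexamples lie where polar hyperplanes meet, as in the work of Kobayashi and Speh \cite{KS}. The Appendix evaluates one spherical integral.

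\section{Convergence of Local Integrals}\label{sec:conv}

\subsection{Whittaker Functions}

For a triple of characters $\mu=(\mu_1,\mu_2,\mu_3)$, let $\pi_\mu$ be the principal series of $\GL_3(F)$ induced from the \emph{lower} triangular subgroup. Its elements satisfy $\varphi(\bar ntg)=(\mu\delta_B^{-1/2})(t)\varphi(g)$. We always write
\[
a=\mu_1/\mu_2,\qquad b=\mu_2/\mu_3,\qquad W_\varphi(g)=\int_N\varphi(ng)\psi(-z(n))\,dn.
\]
We put $L(\om,\pi_\mu)=L(\om)^2\prod_{i\ne j}L(\om\mu_i/\mu_j)$ and define $\gamma(\om,\pi_\mu)$ likewise. Characters vary in families by twisting with powers of $\nu$, and vectors are then kept fixed in the compact picture. We use the following standard facts.

\smallskip
\noindent(W1) The integral $W_\varphi$ converges for $\Re a,\Re b<0$ and extends to an entire function of $\mu$. For every $\mu$, the functional $\varphi\mapsto W_\varphi(1)$ spans the one dimensional space of Whittaker functionals. The same holds for induction from essentially square integrable representations. For non-archimedean $F$ the dependence on the twisting characters is polynomial. See \cite[Chapter 15]{Wal} and \cite{CS}.

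\smallskip
\noindent(W2) Every irreducible generic $\pi$ is isomorphic to $\Ind(\tau_1\otimes\dots\otimes\tau_r)$ with essentially square integrable $\tau_i$, which may be taken in any order \cite{Vo,Ze}. We put $\pi_u=\Ind(\tau_1\nu^{u_1}\otimes\dots\otimes\tau_r\nu^{u_r})$. The representation $\pi_\mu$ is irreducible if and only if no $\nu\mu_i/\mu_j$ is singular.

\smallskip
\noindent(W3) For $t\in T$ put $y_1=\abs{t_1/t_2}$ and $y_2=\abs{t_2/t_3}$. There is $\kappa\ge0$ such that for all $m$
\begin{equation}\label{est}
\abs{W(tk)}\le C_m\,(y_1y_2)^{1-\kappa}(1+y_1+y_2)^{-m}\qquad(t\in T,\ k\in K).
\end{equation}
Here $C_m$ is bounded by a continuous seminorm of $W$, and the estimate is locally uniform in families. If $\pi$ is tempered, any $\kappa>0$ will do. See \cite[Section 2]{BP} and \cite[Section 15.2]{Wal}. If $\Re a,\Re b<0$, the convergent integral gives $\abs{W_\varphi(tk)}\le C\abs{\mu\delta_B^{1/2}(t)}$, so that one may take $\kappa=\max(-\Re a,-\Re b)$.

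\smallskip
We say that $\pi$ is of \emph{principal type} if no $\tau_i$ is a supercuspidal representation of $\GL_2$ or $\GL_3$. This is automatic for archimedean $F$. In this case $\pi_u$ is a quotient of a principal series $\pi_{\mu(u)}$ whose parameters are affine in $u$. If $\pi$ is a generic quotient of $\pi_\mu$, then $\CW(\pi,\psi)=\{W_\varphi\}$ by (W1), and $\gamma(\om,\pi)=\gamma(\om,\pi_\mu)$ by the multiplicativity of Rankin--Selberg gamma factors \cite{JPSS,Ja2}.

In particular, an essentially square integrable representation $\tau$ of $\GL_2(F)$ which is not supercuspidal is a quotient of the principal series induced from a character $(\eta_1,\eta_2)$ of the lower triangular subgroup, with $\Re\eta_1>\Re\eta_2$. If $F$ is non-archimedean, then $L(s,\tau)=L(s,\eta_1)$. If $F=\BR$, then $\eta_1/\eta_2=t^m\sgn$ with $m\ge1$, the pair may be replaced by $(\eta_1\sgn,\eta_2\sgn)$, and
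\begin{equation}\label{discrete}
\begin{aligned}
L(s,\tau\chi)&=L(\om\eta_1)L(\om\eta_1\sgn),\\
L(s,\tau\times\tau^\vee\chi)&=L(\om)L(\om\,\sgn)L(\om t^m)L(\om t^m\sgn).
\end{aligned}
\end{equation}

\subsection{The Domain of Convergence}

\begin{prop}\label{conv}
If $W$ satisfies \eqref{est}, then $Z(W,f)$ converges absolutely and locally uniformly for $\Re\om>2\kappa$.
\end{prop}

\begin{proof}
By the Iwasawa decomposition and Lemma \ref{geom}(2),
\[
Z(W,f)=\int_K\int_T\int_F\psi(z)W(tk)\,f\big(k^{-1}t^{-1}(\xi_0+zE_{13})\big)(y_1y_2)^{-2}\,dz\,dt\,dk.
\]
The coefficients of $E_{12},E_{23},E_{13}$ in $t^{-1}(\xi_0+zE_{13})$ have absolute values $y_1^{-1}$, $y_2^{-1}$ and $\abs{z}(y_1y_2)^{-1}$. With $\sigma=\Re\om>0$, the value of $f$ is therefore bounded by a multiple of $(y_1y_2)^{\sigma+1}\max(y_1,y_2,\abs{z})^{-\sigma-1}$. The integral of this over $z$ is at most a multiple of $y_1y_2\min(y_1,y_2)^\sigma\le(y_1y_2)^{1+\sigma/2}$. What remains is $\int_T(y_1y_2)^{\sigma/2-\kappa}(1+y_1+y_2)^{-m}dt$, which is finite for $\sigma>2\kappa$ and large $m$.
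\end{proof}

For $\xi\in G\xi_0$ choose $g_\xi\in G$ with $g_\xi\xi=\xi_0$. Integrating first over $h(F^\times)$ gives
\begin{equation}\label{Zell}
Z(W,f)=\int_Xf(\xi)\,\ell_\om(g_\xi W),\qquad
\ell_\om(W)=\int_{F^\times}W(h(t))\,\om(t)\abs{t}^{-2}d^\times t.
\end{equation}
More generally, let $\CL(\pi,\om)$ be the space of continuous $N_2$-invariant functionals $\ell$ on $\pi$ with $\ell(h(t)v)=\om(t)^{-1}\abs{t}^2\ell(v)$. By Frobenius reciprocity, every $\fb\in\Bil_G(\pi,I(\om))$ is given by $\int_Xf(\xi)\ell_\fb(g_\xi v)$ on the functions $f$ supported in $X^\circ$, for a unique $\ell_\fb\in\CL(\pi,\om)$.

\begin{lemma}\label{nonvan}
Each $\ell_\om(W)$ is a finite sum of integrals $Z(W_i,f_{i,s})$ with holomorphic sections. For every $s_0$ there is $W$ such that $\ell_\om(W)$ is entire and nonzero at $s_0$.
\end{lemma}

\begin{proof}
By the Dixmier--Malliavin theorem \cite{DM} we may assume that $W=\pi(\Phi)W_1$ with $\Phi\in C_c^\infty(G)$. Put $\Phi^\flat(g^{-1}\xi_0)=\int_{N_2}\Phi(ng)dn$ and $f_s(\xi)=\int\Phi^\flat(t\xi)\om(t)\abs{t}d^\times t$. Then $\ell_\om(W)=Z(W_1,f_s)$ by \eqref{Zell}. For the second claim, take $W_0$ with $W_0(1)\ne0$ and put $W(g)=\int_F\phi(x)W_0(g(1+xE_{12}))dx$. Then $W(h(t))=\hat\phi(t)W_0(h(t))$, and we choose $\hat\phi\ge0$ supported near $1$.
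\end{proof}

\begin{rk}\label{psi}
Replace $\psi$ by $\psi(c\,\cdot)$ and $W$ by $W(h(c)\,\cdot)$, keeping the measure on $N_2\quo G$. Then $Z$, $M^*(\om)$ and $\gamma(\om,\pi)$ are multiplied by $(\om^{-1}\nu^2)(c)$, $(\om^6\nu^{-3})(c)$ and $(\om^8\nu^{-4})(c)$. Both sides of Theorem \ref{main}(1) are multiplied by $(\om^7\nu^{-2})(c)$. Hence each part of that theorem need only be proved for one $\psi$.
\end{rk}

\subsection{Representations not of Principal Type}

\begin{lemma}\label{nonprin}
Suppose that $\pi$ is not of principal type. Let $W_u$ be the Whittaker function of a vector of $\pi_u$ that is fixed in the compact picture, and let $f_s$ be standard. Then $Z(W_u,f_s)$ is a polynomial in $q^{\pm s}$ and $q^{\pm u_i}$.
\end{lemma}

\begin{proof}
By the Bernstein decomposition \cite{Be}, $C_c^\infty(G)$ is the direct sum of two ideals. The first is the sum of the components whose cuspidal support lies on $T$. The second has zero $N$-coinvariants. Let $K_0\subset K$ be an open subgroup fixing all $W_u$, and let $e$ be the component of the idempotent of $K_0$ in the second ideal. Then $eW_u=W_u$, so $Z(W_u,f_s)=Z(W_u,\check ef_s)$, where $\check e(g)=e(g^{-1})$ also lies in the second ideal. Restriction to $X^c$ maps $I(\om)$ to a principal series of $G$, so $\check ef_s$ vanishes on $X^c$. It is polynomial in $q^{\pm s}$ and invariant under a fixed open subgroup of $K_2$. Hence it is supported in a fixed compact subset of $X^\circ$.

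For $g\in G$ there is a compact open subgroup $N_0\subset N$ with $\int_{N_0}nge\,dn=0$. Consequently $W_u(h(t)g)=0$ once $\psi\circ z$ is trivial on $h(t)N_0h(t)^{-1}$, that is, for small $\abs{t}$. It vanishes for large $\abs{t}$ by $K_0$-invariance. Both bounds are independent of $u$. So \eqref{Zell} is a fixed finite combination of values of $W_u$ with coefficients in $\BC[q^{\pm s}]$, and (W1) applies.
\end{proof}

\section{Meromorphic Continuation of the Local Integrals}\label{sec:mero}

\subsection{Open Orbit Integrals}

Let $\CD(\om,\mu)$ be the space of continuous functionals $D$ on $I(\om)$ with $D(\bar ntf)=(\mu^{-1}\delta_B^{-1/2})(t)D(f)$. By Frobenius reciprocity, it is identified with $\Bil_G(\pi_\mu,I(\om))$ through the forms $\int_K\varphi(k)D(kf)dk$. Here $dk$ is normalized so that $\int_K=\int_N$ on densities on $\bar B\quo G$. Define
\[
\CK_{\om,\mu}=(\om ab)^{-1}(x_0)\,(\om b\nu^{-1})(x_1)\,(\om a\nu^{-1})(x_2).
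\]
This function on $\CO$ is homogeneous of degree $\om\nu^{-2}$, and it transforms under $\bar B$ by $\mu^{-1}\delta_B^{-1/2}$. Put
\[
\lambda_{\om,\mu}(f)=\int_Xf\,\CK_{\om,\mu},\qquad
\Lambda(\varphi,f)=\int_K\varphi(k)\lambda_{\om,\mu}(kf)\,dk.
\]

The three characters in $\CK_{\om,\mu}$ are independent coordinates on the space of triples $(\om,a,b)$. The domain of absolute convergence of $\lambda$ is convex, and it contains the set where these characters have nonnegative real parts. After resolving the singularities of $x_0x_1x_2=0$, the integral becomes a finite sum of Tate integrals in several variables \cite{At,Ig}. So $\lambda_{\om,\mu}\in\CD(\om,\mu)$ is a meromorphic family of distributions, with poles on a locally finite union of affine hyperplanes. It is rational if $F$ is non-archimedean. On functions supported in $\{x_0x_1x_2\ne0\}$ it is entire and nowhere zero. Since $\varphi|_K$ is arbitrary apart from its equivariance, $\Lambda$ and $\lambda$ have the same orders of zeros and poles.

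For $\Re\om>0$ put
\[
A_f(v,w)=\int_{\bar N}f(\bar n\xi)\,d\bar n,\qquad\text{where }(x_0,x_1,x_2)(\xi)=(1,v,w).
\]
This converges absolutely, because after a translation by $\bar U$ it is the long intertwining integral of $\Ind_B^G(\om,1,\om^{-1})$. By Lemma \ref{geom}(1), in the domain of convergence of $\lambda$,
\begin{equation}\label{mellin}
\lambda_{\om,\mu}(f)=\iint A_f(v,w)\,(\om b)(v)\,(\om a)(w)\,d^\times v\,d^\times w.
\end{equation}
If $f$ is supported in $\{x_0\ne0\}$, then $A_f$ is defined for all $\om$, it can be any element of $C_c^\infty(F^2)$, and \eqref{mellin} holds by continuation.

\begin{prop}\label{compare}
The integral $\lambda_{\om,\mu}$ converges absolutely on the set
\begin{equation}\label{region}
\Re a,\Re b<0,\qquad 2\max(-\Re a,-\Re b)<\Re\om<1.
\end{equation}
The function $Z(W_\varphi,f)$ is meromorphic in $(s,\mu)$, and
\begin{equation}\label{ZL}
\gamma(\om ab)\,Z(W_\varphi,f)=(\om ab)(-1)\,\Lambda(\varphi,f).
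\end{equation}
On each polar hyperplane of $Z$ or $\lambda$, the variable $s$ is an affine function of the parameters of $\mu$.
\end{prop}

\begin{proof}
Assume \eqref{region} and put $\eta=\om ab$, so that $0<\Re\eta<1$. Let $\Psi\in L^1(F)$ be the push-forward of $\varphi|_N$ under $z$. Then $W_\varphi(h(t))=(ab\nu^2)(t)\hat\Psi(-t)$, so $\hat\Psi$ is bounded and rapidly decreasing. Tate's proof of \eqref{tate} applies when $\Psi,\hat\Psi\in L^1$ and $0<\Re\eta<1$. It gives
\[
\gamma(\eta)\ell_\om(W_\varphi)=\int_N\varphi(n)\eta^{-1}(z(n))\,dn=\eta(-1)\int_N\varphi(n)\CK_{\om,\mu}(n\xi_0)\,dn.
\]
Applying this to $g_\xi\varphi$, we get
\begin{equation}\label{pointwise}
\gamma(\eta)\ell_\om(g_\xi W_\varphi)=\eta(-1)\int_K\varphi(k)\CK_{\om,\mu}(k\xi)\,dk.
\end{equation}
First replace all characters by their absolute values, and take $\varphi$ and $f$ positive and spherical. The left side of \eqref{pointwise} is integrable against $f$ by Proposition \ref{conv}. By Tonelli's theorem, $\lambda$ converges absolutely. For general data we may now integrate \eqref{pointwise} against $f$ and use Fubini's theorem, which proves \eqref{ZL} on the set \eqref{region}.

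By Proposition \ref{conv} and (W3), $Z$ is holomorphic on a connected open set which contains \eqref{region} and, locally uniformly in $\mu$, a right half plane in $s$. So \eqref{ZL} continues $Z$ meromorphically, and no polar hyperplane is independent of $s$.
\end{proof}

Together with Lemma \ref{nonprin}, this proves the meromorphic continuation in Theorem \ref{main}. For standard sections the Laurent coefficients of $Z$ are continuous bilinear forms, and $Z$ is rational in $q^{-s}$ if $F$ is non-archimedean.

\subsection{Supports of Equivariant Distributions}

The $\bar B$-orbits on $X^\circ$ correspond to the $H$-orbits on $\bar B\quo G$, by $\bar B[g\xi_0]\leftrightarrow\bar BgH$. The big cell $N$ splits into the orbits $z\ne0$ and $z=0$. On the cell of a Weyl element $w\ne1$ the group $N_2$ is transitive, since the stabilizer of $\bar Bw$ in $N$ contains a simple root group. So $X^\circ$ consists of the open $\bar B$-orbit and six orbits
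\[
Y_{ij}=\bar B[w\xi_0]\qquad(i\ne j),
\]
where $h_w(t)=wh(t)w^{-1}$ has $t$ in place $i$ and $t^{-1}$ in place $j$. If $l$ is the third index, the weights occurring in $w\xi_0$ are $\eps_i-\eps_l$, $\eps_i$, $-\eps_j$, $\eps_l-\eps_j$. Hence $x_0\ne0$ on $Y_{12}$ and $Y_{23}$, and $x_0=0$ on the other four. The closed orbit $X^c$ consists of six more $\bar B$-orbits, one through each long root line.

\begin{lemma}\label{bruhat}
Let $D\in\CD(\om,\mu)$, and let $Y$ be a $\bar B$-orbit which is open in the support of $D$.
\begin{enumerate}
\item If $Y=Y_{13}$, then $(\om ab)^{-1}\nu$ is singular.
\item If $Y=Y_{ij}$ with $(i,j)\ne(1,3)$, then $\om\mu_i/\mu_j$ is singular.
\item If $Y\subset X^c$, then for some long root $\vartheta$ the character $\mu\cdot(\om\circ\vartheta)$ of $T$ lies in a fixed countable set.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Bruhat's method \cite{Br}. Along $Y$, the part of highest transversal order of an equivariant distribution is an integral of transversal derivatives over the orbit, and we compare the characters by which a torus acts. We write $t^m$ for the inverse of a singular character.

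In (1) and (2), $D$ gives a distribution $\ell\in\CL(\pi_\mu,\om)$ on $\bar B\quo G$, on which $h(t)$ acts by $\om^{-1}\nu^2$. In the chart $n\mapsto\bar Bnw$,
\[
(h(t)\varphi)(nw)=(\mu\delta_B^{-1/2})(h_w(t))\,\varphi(h_w(t)^{-1}nh_w(t)w).
\]
For $Y_{13}$, integration over $N_2$ contributes $\abs{t}^3$ and the derivatives in $z$ contribute $t^{-m}$. Hence $ab\nu t^{-m}=\om^{-1}\nu^2$. For $w\ne1$, the directions along the orbit are those of positive $h_w$-weight, and the transversal ones are those of negative weight. Let the sums of these weights be $n_+$ and $-n_-$, so that $n_++n_-=4$. The character is then $(\mu_i/\mu_j)\nu^{(n_--n_+)/2}\nu^{n_+}t^m=(\mu_i/\mu_j)\nu^2t^m$, which proves (2).

In (3), the whole torus fixes a point $[X_\vartheta]\in Y$. It acts on evaluation at $X_\vartheta$ by $(\om\nu)\circ\vartheta$. Integration and differentiation contribute characters from a fixed countable set.
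\end{proof}

\section{The Local Functional Equation}\label{sec:fe}

\subsection{Representations of Principal Type}

We will show that $M$ acts on the functions $A_f$ by an explicit convolution. Put $p_2(\xi)=\langle\xi,E_{12}\rangle$ and $p_3(\xi)=\langle\xi,E_{13}\rangle$. The symbol $\delta_0(p)$ stands for integration over the smooth locus of $p=0$ with respect to the quotient of the given measure by $dp$.

\begin{lemma}\label{line}
If $\frac23<\Re\om<1$ and $f\in I(\om)$, then
\[
\int_F(Mf)(E_{13}+yE_{12})\,dy=\frac{\gamma(\om)}{\gamma(\om\nu^{-1})}\int_Xf\,\delta_0(p_2)\,(\om\nu^{-1})(p_3),
\]
and both sides converge absolutely.
\end{lemma}

\begin{proof}
Let $\phi$ be the density on $F^2\setminus\{0\}$ of the push-forward of $f\,d\xi$ under $(p_2,p_3)$. It is homogeneous of degree $\om^{-1}$. The integral on the right side of the lemma is
\[
\phi(0,1)=\int_{U'}f(uE_{31})\,du,
\]
where $U'\subset U$ is the product of the root groups other than that of $3\alpha+\beta$. This is the standard intertwining integral formed from the first four of the five rank one factors of $M$. The characters of these five factors are, in order,
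\begin{equation}\label{five}
\om,\qquad\om^3\nu^{-1},\qquad\om^2\nu^{-1},\qquad\om^3\nu^{-2},\qquad\om\nu^{-1}.
\end{equation}
So it converges absolutely for $\Re\om>\frac23$. The map $(p_2,p_3)$ is equivariant for the lower right $\SL_2(F)\subset G$. Hence $\phi$ is smooth, and it is holomorphic in $s$ in this half plane.

Choose $\varrho\in C_c^\infty(F^2\setminus\{0\})$ with $\int\varrho(tp)d^\times t=1$ for all $p\ne0$, and put $\Phi=\varrho\phi$. For $1<\Re\om<2$, Fubini's theorem and \eqref{tate} give
\begin{align*}
(Mf)(E_{13}+yE_{12})&=\int_{F^2}\Phi(p_2,p_3)(\om\nu^{-2})(p_3+yp_2)\,dp_2\,dp_3\\
&=\gamma(\om\nu^{-1})^{-1}\int_F\hat\Phi(ty,t)\,\om^{-1}(t)\abs{t}\,dt.
\end{align*}
The equality of the outer terms continues to $\frac23<\Re\om<1$. There we may integrate over $y$, and
\[
\iint\hat\Phi(y,t)\om^{-1}(t)\,dy\,dt=\gamma(\om)\int\Phi(0,t)\om(t)\,d^\times t=\gamma(\om)\phi(0,1).\qedhere
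\]
\end{proof}

\begin{lemma}\label{convol}
Let $\frac23<\Re\om<1$, and let $f\in I(\om)$ be supported in $\{x_0\ne0\}$. Then
\[
A_{Mf}(v',w')=C(\om)\iint A_f(v,w)\,(\om^2\nu^{-2})\big((v-v')(w-w')\big)\,dv\,dw,
\]
where
\[
C(\om)=\om(-1)\frac{\gamma(\om)^2\gamma(\om^2\nu^{-1})}{\gamma(\om\nu^{-1})\gamma(\om^3\nu^{-2})}.
\]
\end{lemma}

\begin{proof}
Since $M$ commutes with $\bar U$, we may take $v'=w'=0$. Write $\bar n=m(r)(1-yE_{32})$, where $m(r)=1+r_2E_{21}+r_3E_{31}$. Then $\bar nE_{13}=m(r)(E_{13}+yE_{12})$. Apply Lemma \ref{line} to $m(r)^{-1}f$. This expresses $A_{Mf}(0,0)$ as an integral over the smooth irreducible hypersurface
\[
\{(r,\xi)\mid p_2(m(r)^{-1}\xi)=0,\ p_3(m(r)^{-1}\xi)\ne0\}\subset F^2\times X.
\]
Its projection to $X$ is dominant, as the calculation below shows. So, subject to absolute convergence, we may integrate over the fibres first:
\begin{gather*}
A_{Mf}(0,0)=\frac{\gamma(\om)}{\gamma(\om\nu^{-1})}\int_XfJ,\\
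J(\xi)=\int_{F^2}\delta_0\big(p_2(m(r)^{-1}\xi)\big)\,(\om\nu^{-1})\big(p_3(m(r)^{-1}\xi)\big)\,dr.
\end{gather*}
The root group of $E_{32}$ normalizes $m(F^2)$, fixes $p_2$, and changes $p_3$ by a multiple of $p_2$. Hence $J$ is $\bar N$-invariant. It is homogeneous of degree $\om\nu^{-2}$, and a change of variables gives $J(t\xi)=\om(t_3/t_1)J(\xi)$ for $t\in T$. By Lemma \ref{geom}(1),
\[
J=J(\xi_0+E_{13})\,(\om^{-3}\nu^2)(x_0)\,(\om^2\nu^{-2})(x_1x_2).
\]
The $\fsl_3$-component of $\xi=\xi_0+E_{13}$ is $E_{12}-E_{23}+E_{13}$. Matrix multiplication gives
\[
p_2(m(r)^{-1}\xi)=-r_2^2-r_3(1+r_2),\qquad p_3(m(r)^{-1}\xi)=-r_3(r_2+r_3).
\]
Where the first vanishes, the second equals $r_2^3/(1+r_2)^2$. By \eqref{beta} with $\eta_1=\om^3\nu^{-2}$ and $\eta_2=\om^{-2}\nu^2$,
\[
J(\xi_0+E_{13})=\int_F(\om\nu^{-1})\Big(\frac{r^3}{(1+r)^2}\Big)\frac{dr}{\abs{1+r}}
=\om(-1)\frac{\gamma(\om)\gamma(\om^2\nu^{-1})}{\gamma(\om^3\nu^{-2})}.
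\]
This integral converges absolutely for $\frac23<\Re\om<1$, and $\om^2\nu^{-2}$ is locally integrable. The same calculation with absolute values therefore justifies the interchange.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1), for $\pi$ of principal type]
Let $\frac23<\Re\om<1$, and take $\Re a,\Re b$ negative and so close to $0$ that both $\om$ and $\om'$ satisfy \eqref{region}. For $c=a$ or $b$, \eqref{beta} and \eqref{tate} give the absolutely convergent integral
\[
\int(\om^2\nu^{-2})(v-v')\,(\om'c)(v')\,d^\times v'=(\om c)(-1)\frac{\gamma(\om c)\gamma(\om c^{-1})}{\gamma(\om^2\nu^{-1})}\,(\om c\nu^{-1})(v).
\]
By \eqref{mellin} and Lemma \ref{convol}, we obtain
\begin{equation}\label{felambda}
\lambda_{\om',\mu}(M^*f)=(\om ab)(-1)\,\gamma(\om)^2\gamma(\om a)\gamma(\om a^{-1})\gamma(\om b)\gamma(\om b^{-1})\,\lambda_{\om,\mu}(f)
\end{equation}
for $f$ supported in $\{x_0\ne0\}$. The difference of the two sides is thus an element of $\CD(\om,\mu)$ supported in $\{x_0=0\}$. By Lemma \ref{bruhat} it vanishes for $(\om,\mu)$ outside a countable union of proper analytic subsets. So \eqref{felambda} is an identity of meromorphic functions for every $f$. Now apply \eqref{ZL} to both sides, and use $(\om'ab)(-1)\gamma(\om'ab)^{-1}=\gamma(\om a^{-1}b^{-1})$. The result is
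\[
Z(W_\varphi,M^*f)=\gamma(\om,\pi_\mu)Z(W_\varphi,f).
\]
No polar hyperplane is independent of $s$, so this holds for each fixed $\mu$.
\end{proof}

\subsection{The Remaining Non-archimedean Representations}

\begin{proof}[Proof of Theorem \ref{main}(1), for $\pi$ not of principal type]
Choose a number field $\Bbbk$ with adele ring $\BA$ and a place $v_0$ such that $\Bbbk_{v_0}=F$. The product of the unit groups at the finite places embeds in the idele class group. Hence, up to unramified twists, $\chi$ and the central character of $\pi$ are components of unitary Hecke characters which are unramified at all other finite places. Such twists are harmless. Call the second Hecke character $\varpi$. By Remark \ref{psi}, we may assume that $\psi$ is a component of a character of $\Bbbk\quo\BA$.

Let $\Pi$ be a cuspidal representation of $\GL_3(\BA)$. For factorizable data and a large finite set $S$ of places, the integral over $\SL_3(\Bbbk)\quo\SL_3(\BA)$ of a form in $\Pi$ against the Eisenstein series of $f_s$ is a constant multiple of
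\[
\frac{L^S(\om,\Pi)}{d^S(\om)}\prod_{v\in S}Z(W_v,f_{s,v}).
\]
This is Ginzburg's theorem \cite{Gin}; see \cite{HZ} for the twisted form. The Eisenstein series of $f_s$ and $Mf_s$ agree. By the Gindikin--Karpelevich formula for \eqref{five} and the functional equations of Hecke $L$-functions, $Mf_s$ is $d^S(\om')/d^S(\om)$ times the product of the $M^*f_{s,v}$ for $v\in S$ and the spherical vectors outside $S$. The functional equation of $L(s,\Pi\times\Pi^\vee\chi)/L(s,\chi)$ now gives
\[
\prod_{v\in S}Z(W_v,M^*f_{s,v})=\prod_{v\in S}\gamma(\om_v,\Pi_v)Z(W_v,f_{s,v}).
\]
The local integrals are not identically zero, by Lemma \ref{nonvan}. Therefore Theorem \ref{main}(1) holds for $\Pi_{v_0}$ if it holds for all other $\Pi_v$.

We construct $\Pi$ by Poincar\'e series, as in \cite[Section 5]{Sh1}. Let $\Phi=\otimes\Phi_v$ be a smooth function on $\GL_3(\BA)$ with central character $\varpi$, compactly supported modulo the centre, with $\Phi(1)\ne0$. Assume that one factor is a supercuspidal matrix coefficient. Then $\sum_{x\in\Bbbk^\times\quo\GL_3(\Bbbk)}\Phi(xg)$ is square integrable and cuspidal. It is nonzero at $g=1$ if the archimedean supports are small enough. Let $\Pi$ be a cuspidal representation on which it has a nonzero projection. We take $\Phi_v$ spherical at every finite place where it is not specified below.

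If $\pi$ is supercuspidal, let $\Phi_{v_0}$ be a matrix coefficient of $\pi$. Then $\Pi_{v_0}=\pi$, and all other components are of principal type. This settles the supercuspidal case.

Otherwise $\pi=\Ind(\tau_1\otimes\tau_2)$ with $\tau_1$ supercuspidal on $\GL_2(F)$. The irreducible representations in its Bernstein component with central character $\varpi_{v_0}$ are the $\pi_{(u,-2u)}$. Given finitely many of them, choose an element of the Bernstein centre, supported on this component, which kills them but does not kill all $\pi_{(u,-2u)}$. Take $\Phi_{v_0}$ nonzero in its image, translated so that $\Phi_{v_0}(1)\neq 0$. Put a supercuspidal coefficient at another finite place. Then $\Pi_{v_0}$ is a $\pi_{(u,-2u)}$ outside the given finite set, and the functional equation is known for all other $\Pi_v$. So it holds for infinitely many values of $q^u$. For fixed generic $s$, both sides are polynomials in $q^{\pm u}$, by Lemma \ref{nonprin} and because $u$ enters the gamma factor only through $\varepsilon$-factors. Hence it holds for all $u$.
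\end{proof}

\section{Poles of the Local Integrals}\label{sec:poles}

\subsection{The Intertwining Operator}

Poles of degenerate intertwining operators, including those of $\RG_2$, are studied by Hsu \cite{Hs}. We give a direct proof of the bound that we need.

\begin{lemma}\label{Mpoles}
The operator $M^*(\om)/d(\om')$ is entire, and $M^*(\om')M^*(\om)=1$.
\end{lemma}

\begin{proof}
The composite is a scalar by the factorization into rank one operators \cite{Sh2}. By Theorem \ref{main}(1), this scalar is $\gamma(\om',\pi_\mu)\gamma(\om,\pi_\mu)=1$.

The first claim says that the distribution $\CK_\om=(\om\nu^{-2})(x_0)$ on $X$ becomes entire after division by $L(\om\nu^{-1})L(\om^3\nu^{-2})L(\om^2\nu^{-1})$. The divisor $x_0=0$ consists of the three $\bar P$-orbits of $[E_{12}],[E_{21}],[E_{31}]$, in decreasing order of dimension. We treat them in turn.

The affine chart around such a point $[E]$ is $(u_1,y)\mapsto[u_1yE]$. Here $u_1$ and $y$ run over the intersections of $\bar P$ and of $U$ with the unipotent radical opposite to the stabilizer of $[E]$. The function $x_0$ depends only on $y$. Conjugation by $h(t)$, written $t\cdot y$, has the following weights.
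\[
\begin{array}{c|c|c|c}
E&\text{weights on }y&\text{weight of }x_0&\text{degree $\eta$ of }\CK_\om\,dy\\\hline
E_{12}&1&1&\om\nu^{-1}\\
E_{21}&1,1,2&3&\om^3\nu^{-2}\\
E_{31}&1,1,1,1,2&4&\om^4\nu^{-2}
\end{array}
\]
The $y$-space is a transversal slice contracted to the origin, so its nonzero points lie in larger orbits. Choose a test function $\varrho$, supported away from $y=0$, with $\int\varrho(t^{-1}\cdot y)d^\times t=1$ for $y\ne0$. For any test function $\Phi$,
\[
\int\Phi\,\CK_\om\,dy=\int_{F^\times}\eta(t)\Big(\int\varrho(y)\Phi(t\cdot y)\CK_\om(y)\,dy\Big)d^\times t.
\]
The inner integral lies in $C_c^\infty(F)$ as a function of $t$, and it involves only the larger orbits. By Tate's theory, each orbit therefore contributes at most the factor $L(\eta)$.

At the last step, the new poles are simple and their residues are supported at the origin of $U$. Such a residue is a $T$-eigendistribution with character $(\om^2\nu^{-1})(t_1/t_3)$, so $\om^2\nu^{-1}$ is algebraic. Its square $\eta$ is singular, so it is itself singular. Thus $L(\om^2\nu^{-1})$ accounts for these poles.
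\end{proof}

In particular, $M^*(\om)$ is holomorphic for $\Re s<1$, so holomorphic sections are good. The lemma also shows that $M^*$ interchanges the good sections of $I(\om)$ and $I(\om')$.

\subsection{Proof of Theorem \ref{main}(2)}

Let $f_s$ be good. Suppose first that $\pi$ is tempered or is not of principal type. By Proposition \ref{conv} or Lemma \ref{nonprin}, $Z(W,f_s)/L(\om,\pi)$ has no pole in $\Re s\ge\frac12$, and $Z(W,M^*f_s)/L(\om',\pi)$ has none in $\Re s\le\frac12$. By part (1), the two differ by an entire function without zeros. So both are entire.

Now let $\pi$ be of principal type. Place it in the family $\pi_u$, parametrized so that $\pi_u$ is irreducible and tempered for imaginary $u$. Define $L(\om,\pi_u)$ by the direct sum of the parameters of the inducing representations. By Proposition \ref{compare},
\[
Z(W_{\varphi},f_s)/L(\om,\pi_u),\qquad\varphi\in\pi_{\mu(u)},
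\]
is meromorphic in $(s,u)$, with poles on a locally finite union of hyperplanes $s=l(u)$. Suppose that one of them is really polar. Its leading Laurent coefficient is a nonzero meromorphic function of $u$, and the imaginary $u$ form a set of uniqueness. So there is an imaginary $u$ at which this coefficient is nonzero and $(l(u),u)$ lies on no other hyperplane. This contradicts the tempered case. The quotient is therefore entire in $(s,u)$.

Continuity was noted after Proposition \ref{compare}. If a holomorphic section vanishes at $s_0$, it is divisible by $s-s_0$. So the value of the quotient at $s_0$ depends only on $W$ and $f_{s_0}$. \qed

\subsection{All Poles Occur}

\begin{prop}\label{lower}
If $\Re s_0\ge\frac12$, there are a $K$-finite $W$ and a $K_2$-finite standard section $f_s$ such that $Z(W,f_s)/L(\om,\pi)$ is nonzero at $s_0$.
\end{prop}

\begin{proof}
By continuity, it suffices to find any $W$ and any holomorphic section. If $L(\om,\pi)$ is finite at $s_0$, use Lemma \ref{nonvan}. Assume that it has a pole. Then $r=2$ or $3$ in (W2).

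Let $r=3$, so that $\pi=\pi_\mu$. Order $\mu$ so that $\Re a,\Re b\le0$. Near $s_0$, $L(\om,\pi)$ is a unit times $L(\om a)L(\om b)L(\om ab)$. One of these three factors has a pole, so $\Re\om ab\le0$ at $s_0$. Hence $\gamma(\om ab)L(\om ab)$ is a unit. By \eqref{ZL}, $Z/L(\om,\pi)$ is a unit times $\Lambda/(L(\om a)L(\om b))$. By \eqref{mellin} and Tate's theory, $\lambda/(L(\om a)L(\om b))$ is nonzero at $s_0$ on some $f$ supported in $\{x_0\ne0\}$.

Let $r=2$, so that $\pi=\Ind(\tau\otimes\mu_0)$ and
\[
L(\om,\pi)=L(s,\tau\times\tau^\vee\chi)\,L(s,\tau\mu_0^{-1}\chi)\,L(s,\tau^\vee\mu_0\chi).
\]
The first factor has no pole in $\Re s>0$, and at most one of the other two has any. So the pole at $s_0$ is simple, and $\tau$ is not supercuspidal. By \eqref{discrete} and its non-archimedean analogue, we can choose the pair $(\eta_1,\eta_2)$ for $\tau$ so that $\om\eta_1/\mu_0$ or $\om\mu_0/\eta_2$ is singular at $s_0$. Take $\mu=(\eta_1,\eta_2,\mu_0)$ in the first case and $\mu=(\mu_0,\eta_1,\eta_2)$ in the second. Then $\pi$ is a quotient of $\pi_\mu$, and $\gamma(\om ab)$ vanishes at $s_0$. But $\lambda$ does not vanish there, as one sees on the open $\bar B$-orbit. By \eqref{ZL}, $Z$ has a pole.
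\end{proof}

\section{Test Vectors}\label{sec:test}

\subsection{Rationality in the Archimedean Case}

In this subsection $F$ is archimedean and $\psi(x)=\exp(2\pi\sqrt{-1}\,\mathrm{tr}_{F/\BR}x)$, so that the $\varepsilon$-factors of characters are constant in families. Let $\norm{\xi}$ be the positive $K_2$-invariant function on $\CO$ with $\norm{t\xi}=\abs{t}\norm{\xi}$ and $\norm{E_{13}}=1$. Put
\[
c(\mu)=L(a^{-1}\nu)L(b^{-1}\nu)L(a^{-1}b^{-1}\nu),\qquad
\Xi(\om,\mu)=\frac{\gamma(\om ab)L(\om,\pi_\mu)}{L(\nu)^2c(\mu)d(\om)}.
\]
Multiplying $\om$, $a$ or $b$ by an algebraic character changes $\Xi$ by a rational function of the parameters. In the Appendix we prove that, if $\om=\nu^s$ and $a,b$ are powers of $\nu$, then
\begin{equation}\label{spherical}
\lambda_{\om,\mu}(\norm{\xi}^{-s-1})=\Xi(\om,\mu).
\end{equation}

For a Lie algebra element $Y$, put $\partial_Y\phi(\xi)=\frac{d}{dt}\phi(\exp(tY)\xi)|_{t=0}$. If $F=\BC$, this denotes the holomorphic derivative, and $\bar\partial_Y$ denotes the antiholomorphic one.

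\begin{prop}\label{rational}
If $f_s$ is a $K_2$-finite standard section and $W\in\CW(\pi,\psi)$, then $d(\om)Z(W,f_s)/L(\om,\pi)$ is a rational function of $s$.
\end{prop}

\begin{proof}
We first show that $\lambda_{\om,\mu}(f_s)/\Xi(\om,\mu)$ is rational in all parameters. The $K_2$-finite functions on $K_2E_{13}$ are restrictions of polynomials. So we may assume that $f_s=Qf^\circ$, where $f^\circ=\norm{\xi}^{-s-s_1}$ for a constant $s_1$, and $Q$ is a homogeneous polynomial in $\xi$ (times one in $\bar\xi$ if $F=\BC$).

Let $i,j,k$ be indeterminates. Over the field $\BC(i,j,k)$, consider the $\fsl_3$-module
\[
V=\BC(i,j,k)\otimes\BC[\CO][(x_0x_1x_2)^{-1}]\cdot x_0^ix_1^jx_2^k.
\]
The Lie algebra of $\bar N$ acts locally nilpotently, and that of $T$ acts semisimply. On the three positive coroots, a weight of $V$ takes the values $i+j$, $i+k$ and $2i+j+k$, up to sign and modulo $\BZ$. These are not integers. The corresponding blocks of the Bernstein--Gelfand--Gelfand category are therefore semisimple \cite{Hu}, and $V$ is generated by its $\bar N$-invariant vectors. By Lemma \ref{geom}(1), these are spanned by monomials in $x_0,x_1,x_2$. If $F=\BC$, we apply this to $\xi$ and $\bar\xi$ separately. We obtain a finite sum
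\[
Q\,\CK_{\om,\mu}=\sum_mu_m\CK_{\om_m,\mu^{(m)}}.
\]
Here $(\om_m,\mu^{(m)})$ differs from $(\om,\mu)$ by algebraic characters, and $f^\circ\in I(\om_m)$ by homogeneity. The $u_m$ lie in the complexified enveloping algebra of $G$ and have coefficients rational in the parameters.

Take the three exponents of $\CK_{\om,\mu}$ so large that we may integrate by parts. Write $u_m$ according to the Iwasawa decomposition, with $\mathrm{Lie}(K)$ on the left and $\mathrm{Lie}(\bar N)$ on the right. Since $f^\circ$ is $K$-invariant, $\int_Xf^\circ u_m\CK_{\om_m,\mu^{(m)}}$ is a rational multiple of $\lambda_{\om_m,\mu^{(m)}}(f^\circ)$. The latter is zero if $\mu^{(m)}$ is nontrivial on $T\cap K$, and is otherwise given by \eqref{spherical}. This proves the first claim.

By \eqref{ZL} and the $K$-finiteness of $f_s$, it follows that
\[
\frac{d(\om)Z(W_\varphi,f_s)}{L(\om,\pi_\mu)}=\frac{R(s,\mu)}{c(\mu)}
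\]
with $R$ rational. For large $\Re s$ the left side is holomorphic near any given value of $\mu$. Approach this value along a generic line with parameter $x$. On the line, $c(\mu)^{-1}$ is $x^n$ times a unit. So the limit is a constant times the value at $x=0$ of the rational function $x^nR$, and it is rational in $s$. Finally, for $\pi_\mu\to\pi$ as in Section \ref{sec:conv}, the ratio $L(\om,\pi_\mu)/L(\om,\pi)$ is $1$ if $r=3$, and it is rational by \eqref{discrete} if $r=2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(3)}

We define a ring $\mathcal R$ and an $\mathcal R$-module $\CG$ of $K_2$-finite good sections.

If $F$ is non-archimedean, let $\mathcal R=\BC[q^{\pm s}]$. Let $\CG$ be generated by the standard sections of $I(\om)$ and the images under $M^*(\om')$ of those of $I(\om')$.

If $F$ is archimedean, take $\psi$ as above and let $\mathcal R=\BC[s]$. Let $\CG$ consist of the good sections of the form $d(\om)\sum_lR_l(s)f_{l,s}$, with rational functions $R_l$ and $K_2$-finite standard sections $f_{l,s}$. On a fixed $K_2$-type, a rank one intertwining operator with character $\eta$ is $L(\eta)/L(\eta\nu)$ times a rational matrix. By \eqref{five}, $M^*(\om)$ is therefore $d(\om')/d(\om)$ times a rational matrix. If $f_s$ is $K_2$-finite and standard, it follows that $M^*(d(\om)f_s)$ has finitely many poles in $\Re s\le\frac12$. By Lemma \ref{Mpoles} they all lie in $\Re s\le0$. So $p(s)d(\om)f_s\in\CG$ for some polynomial $p$ without zeros in $\Re s>0$.

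In both cases $M^*$ interchanges $\CG$ with its analogue for $\om'$. The quotients $Z(W,f_s)/L(\om,\pi)$, with $W$ $K$-finite and $f_s\in\CG$, are entire. They are rational in $q^{-s}$, or in $s$ by Proposition \ref{rational}. So they span an ideal of $\mathcal R$. By Proposition \ref{lower}, this ideal has no zero in $\Re s\ge\frac12$. By the same proposition for $\chi^{-1}$ and the functional equation, it has none in $\Re s\le\frac12$. It is thus the unit ideal, and
\[
L(\om,\pi)=\sum_{l=1}^nZ(W_l,f_{l,s})
\]
for some $K$-finite $W_l$ and $f_{l,s}\in\CG$.

The restrictions to $G$ of the functions in $\CW(\pi,\psi)$ form an irreducible $G$-module. Indeed, $\pi|_G$ is a finite direct sum of irreducible modules, and exactly one summand carries a Whittaker functional for $\psi\circ z$. So for the given $W$ we have $W_l|_G=(e_lW)|_G$, where $e_l$ lies in the Hecke algebra of $G$, or of $(\mathrm{Lie}(G),K)$ if $F$ is archimedean. This algebra preserves $\CG$. By the invariance of $Z$, the section $f_s=\sum_l\check e_lf_{l,s}$ has the required property. \qed

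\section{The Uniqueness Theorem (Archimedean Case)}\label{sec:unique}

In this section $F=\BR$ or $\BC$, and $\om$ is fixed. Note that $\GL_3(F)$ is the product of $G$ and its centre.

\subsection{The Two Orbits}

\begin{lemma}\label{closed}
Let $0\ne\fb\in\Bil_G(\pi,I(\om))$ with $\ell_\fb=0$. Then $\fb$ induces a nonzero invariant form on $\pi\times\Ind_B^G\sigma$, where $\Ind_B^G\sigma$ is a graded piece of the transversal jets of $I(\om)$ along $X^c$. Both $\om\sigma_2/\sigma_1$ and $\om\sigma_3/\sigma_2$ are singular. In particular, $\pi^\vee$ is a quotient of $\Ind_B^G\sigma$.
\end{lemma}

\begin{proof}
The distributions $\fb(v,\cdot)$ are supported on $X^c$, and by continuity their orders are bounded independently of $v$. So $\fb$ factors through jets of finite order. Transversal coordinates at $[E_{13}]$ are $x_1/x_0$ and $x_2/x_0$, of weights $t_3$ and $t_1^{-1}$. The jets therefore have a finite filtration whose quotients are the normalized inductions of the characters $\sigma(t)=\om(t_1/t_3)t_1^{m}t_3^{-m'}$ with $m,m'\ge0$. For $F=\BC$ there are similar antiholomorphic factors. Take the smallest step of the filtration on which $\fb$ is nonzero.
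\end{proof}

Let $\tau$ be an irreducible generic representation of $\GL_2(F)$. Call $(\eta_1,\eta_2)$ an \emph{exponent} of $\tau$ if $\tau$ embeds in the principal series induced from this character of the upper triangular subgroup. Then either $\tau$ is this principal series, or $\Re\eta_1>\Re\eta_2$. Indeed, in the remaining reducible case the only irreducible submodule is finite dimensional.

\begin{lemma}\label{open}
Let $\pi=\Ind(\tau\otimes\mu_3)$ be irreducible. Suppose that neither $\om\eta_1/\eta_2$ nor $\om\mu_3/\eta_2$ is singular for any exponent $(\eta_1,\eta_2)$ of $\tau$. Then $\dim\CL(\pi,\om)\le1$.
\end{lemma}

\begin{proof}
Induce from the lower parabolic subgroup of type $(2,1)$. Then $\pi$ is a space of sections over the projective plane, by $g\mapsto[g^{-1}e_3]$, where $e_1,e_2,e_3$ is the standard basis of $F^3$. The group $N_2$ is transitive on each of the three Schubert cells, which pass through $[e_3]$, $[e_2]$ and $[e_1]$. We apply Bruhat's method \cite{Br} to these cells.

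On the open cell $N_2$ is simply transitive, and the stabilizer of $[e_3]$ in $H$ is $h(F^\times)$. The equivariant distributions on this cell are therefore the functionals on $\tau$ which transform under $\diag(t,1)$ by a given character. They form a space of dimension at most one \cite{SZ}.

At $[e_2]$ and $[e_1]$, the stabilizer in $N_2$ acts on $\tau$ through the full upper unipotent subgroup of $\GL_2$, and it acts unipotently on transversal derivatives. A nonzero equivariant distribution supported on such a cell thus yields a unipotent invariant functional on $\tau$ which is an eigenvector for $h(t)$. The unipotent invariant functionals form a finite dimensional space, so we may assume that this one belongs to an exponent $(\eta_1,\eta_2)$. We compute its character as in Lemma \ref{bruhat}.

At $[e_2]$, the element $h(t)$ acts through $\diag(t,t^{-1},1)$. The functional contributes $(\eta_1/\eta_2)\nu$, integration over the cell contributes $\nu$, and the derivatives contribute $t^m$. At $[e_1]$, it acts through $\diag(1,t^{-1},t)$. The functional and $\mu_3$ contribute $(\mu_3/\eta_2)\nu^{1/2}$, the modulus contributes $\nu^{3/2}$, and the derivatives contribute $t^m$. Equating either product with $\om^{-1}\nu^2$ contradicts the hypothesis.
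\end{proof}

\subsection{Proof of Theorem \ref{unique}(1)}

The leading Laurent coefficient of $Z$ is a nonzero invariant form, so we need only the upper bound. If neither $\om^2$ nor $\om^3$ is singular, then neither is $\om\nu$, and $d(\om)$ is finite. If moreover $\Re\om\le0$, then $d(\om')$ is finite too, and $M^*(\om)$ is an isomorphism by Lemma \ref{Mpoles}. We may therefore assume that $\Re\om>0$. If $\pi$ is a principal series, write $\pi=\pi_\mu$ with $\Re a,\Re b\le0$.

Suppose that $\fb\ne0$ and $\ell_\fb=0$. The character $\sigma$ of Lemma \ref{closed} is strictly dominant, so $\pi^\vee$ is the Langlands quotient of $\Ind_B^G\sigma$. By (W2) and the uniqueness of Langlands data,
\begin{equation}\label{exceptional}
\pi=\pi_\mu,\qquad\sigma=\mu^{-1}|_T,\qquad\om a\text{ and }\om b\text{ are singular}.
\end{equation}

\emph{Case 1: $\pi$ is not a principal series with both $\om a$ and $\om b$ singular.} Then $\fb\mapsto\ell_\fb$ is injective. The automorphism $g\mapsto w\,{}^tg^{-1}w$, where $w$ is the antidiagonal permutation matrix, preserves $N_2$ and fixes $h(t)$. Hence $\CL(\pi,\om)\cong\CL(\pi^\vee,\om)$. After replacing $\pi$ by $\pi^\vee$ if necessary, we have $\pi=\Ind(\tau\otimes\mu_3)$ in one of two situations:
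\begin{itemize}
\item $\tau=\Ind(\mu_1,\mu_2)$, with $\Re a,\Re b\le0$ and $\om a$ not singular;
\item $\tau$ is a unitary discrete series twisted by $\nu^x$, with $x\le\Re\mu_3$.
\end{itemize}
In both, every exponent of $\tau$ has $\Re\eta_2\le\Re\mu_3$, and either $\Re\eta_1\ge\Re\eta_2$ or $\eta_1/\eta_2=a$. Since $\Re\om>0$, Lemma \ref{open} applies.

\emph{Case 2: $\pi=\pi_\mu$ with $\om a$ and $\om b$ singular.} The restriction of $D\in\CD(\om,\mu)$ to $\{x_0\ne0\}$ is a distribution on $\bar U/\bar N=F^2$ with a prescribed homogeneity in each variable. Homogeneous distributions on $F$ of a given degree are unique up to a scalar, so these restrictions span a space of dimension at most one.

Suppose that $D\ne0$ restricts to zero. We have $\Re\om ab\le0$, and $\Re\om\mu_i/\mu_j>0$ for $i>j$. By Lemma \ref{bruhat}, $D$ is supported in $X^c$. By Lemma \ref{closed} and \eqref{exceptional}, it induces a nonzero intertwining operator $\Ind_B^G\sigma\to\Ind_{\bar B}^G\sigma$ between irreducible representations. Followed by evaluation at $1$, this operator is a multiple of the convergent integral over $\bar N$. That integral is nonzero on jets supported in $X^c\cap\{x_0\ne0\}$, which is a contradiction. \qed

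\subsection{Proof of Theorem \ref{unique}(2)}

\begin{lemma}\label{residue}
If $\om(ab)^{-1}$ is singular, then $\CD(\om,\mu)$ contains a nonzero element supported in the closure of $Y_{31}$.
\end{lemma}

\begin{proof}
Consider the hyperplane through $(\om,\mu)$ on which $\om(ab)^{-1}$ is constant. Apply Proposition \ref{lower} at a generic point of it with $\Re s>\frac12$. By \eqref{ZL}, $\lambda$ has a pole along this hyperplane. The leading coefficient vanishes on the open orbit. At a very general point of the hyperplane, Lemma \ref{bruhat} allows only $Y_{31}$ to be open in its support. By continuation, the whole family is supported in the closure of $Y_{31}$. Restrict it to a generic line through $(\om,\mu)$ in the hyperplane, and take the leading coefficient at $(\om,\mu)$.
\end{proof}

An algebraic character is singular if some positive power of it is singular. So $\om$ is not algebraic in the first two cases below. In each of the three cases, the representation that we construct has a twist with trivial central character.

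\emph{Case 1: $\om^3$ is singular and $\om$ is not.} Put $\mu=(\om^{-1},1,\om)$. By (W2), $\pi_\mu$ is irreducible. Since $\om$ and $\om^2$ are not singular, the long intertwining operator of $\Ind_B^G(\om,1,\om^{-1})$ is holomorphic at $\om$. So $f\mapsto A_f(0,0)$ continues to an element of $\CD(\om,\mu)$ which is nonzero on $\{x_0\ne0\}$. As $\om(ab)^{-1}=\om^3$, Lemma \ref{residue} gives a second element, which vanishes on $\{x_0\ne0\}$.

\emph{Case 2: $\om^2$ is singular and $\om$ is not.} Let $\eta(t)=t/(t\bar t)^{1/2}$. This unitary character is not algebraic, and both $\om\eta$ and $\om\eta^{-1}$ are singular. With $\mu_2=\eta^{-1}\nu^{\sqrt{-1}}$, the triples $(\eta,\mu_2,1)$ and $(1,\mu_2,\eta)$ induce the same irreducible tempered representation $\pi$. Lemma \ref{residue} applies to both and gives nonzero forms $\fb_+,\fb_-$. The representations $\Ind_B^G\sigma$ of Lemma \ref{closed} have real infinitesimal character and $\pi^\vee|_G$ does not. Hence $\ell_{\fb_\pm}\ne0$.

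In its own model, each $\ell_{\fb_\pm}$ is supported at the $B$-fixed point of $\bar B\quo G$. So it is a finite sum of $T$-eigenfunctionals. Up to $\delta_B^{1/2}$ and algebraic characters, the eigencharacters are $(1,\mu_2,\eta)$ for one functional and $(\eta,\mu_2,1)$ for the other. The quotient $\eta(t_1/t_3)$ is not algebraic, so the two forms are independent.

\emph{Case 3: $F=\BR$ and $\om=t^{-n}$ with $n\ge1$.} Let $\tau$ be the discrete series attached to $(t^n,t^{-n}\sgn)$, and put $\pi^{(u)}=\Ind(\tau\otimes\nu^u)$. In the plane of pairs $(\om\nu^x,\pi^{(u)})$, consider the two lines $x=\pm u$. By \eqref{discrete}, $L(\om\nu^x,\pi^{(u)})$ has a pole along each, and so has $Z$ by Proposition \ref{lower}. Let $\fb_\pm(u)$ be the residues. Let $\fb_\pm$ be their leading coefficients at $u=0$. These are nonzero invariant forms for the irreducible tempered representation $\pi=\pi^{(0)}$.

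On the other hand, $L(t\om\nu^x,\pi^{(u)})$ has no pole along these lines. By Lemma \ref{nonvan} and Theorem \ref{main}(2), neither has $\ell_{t\om\nu^x}$. Since $\ell_{\om\nu^x}(E_{12}W)$ is a constant multiple of $\ell_{t\om\nu^x}(W)$, the functionals $\ell_{\fb_\pm(u)}$ are $N$-invariant.

For generic $u$ the infinitesimal character $(n,-n,u)$ is regular. So $\mathrm{Lie}(T)$ acts semisimply on the $N$-invariant functionals, and after the shift by $\delta_B^{1/2}$ its weights are permutations of $(n,-n,u)$. The action of $h(t)$ forces the first entry minus the last to be $n\mp u$. Thus the weights of $\ell_{\fb_+(u)}$ and $\ell_{\fb_-(u)}$ are $(n,-n,u)$ and $(u,n,-n)$. In the limit, $\ell_{\fb_+}$ and $\ell_{\fb_-}$ lie in the distinct weight spaces of $(n,-n,0)$ and $(0,n,-n)$.

Finally, both functionals are nonzero. Indeed, every $\sigma$ in Lemma \ref{closed} is now algebraic, so $\Ind_B^G\sigma$ is an irreducible principal series by (W2), whereas $\pi^\vee$ is not one. Hence $\fb_+$ and $\fb_-$ are independent. \qed

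\appendix

\section{A Spherical Integral}

We prove \eqref{spherical} for $F=\BR$ and $F=\BC$ together. For $F=\BR$ it is equivalent, through \eqref{ZL}, to Ishii's spherical formula \cite[Theorem 1.1(i)]{Is}, which is proved there with Barnes integrals. We use a difference equation instead.

Write $\zeta(x)=L(\nu^x)$. Put $e=2$ if $F=\BR$ and $e=1$ if $F=\BC$, so that $\zeta(x+e)=x\zeta(x)/2\pi$. Write $\CK_{\om,\mu}=\abs{x_0}^i\abs{x_1}^j\abs{x_2}^k$, so that $s=i+j+k+2$. Put $f^\circ=\norm{\xi}^{-s-1}$ and $S(i,j,k)=\lambda_{\om,\mu}(f^\circ)$. In these variables,
\begin{equation}\label{Xi}
\begin{aligned}
\Xi={}&\frac{\zeta(i+1)\zeta(j+1)\zeta(k+1)\zeta(s)^2}{\zeta(1)^2\zeta(s+1)\zeta(2s)\zeta(3s)}\\
&\times\frac{\zeta(2i+j+2k+3)\zeta(2i+2j+k+3)\zeta(3i+2j+2k+4)}{\zeta(i+j+2)\zeta(i+k+2)\zeta(2i+j+k+3)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{difference}
Both $S$ and $\Xi$ satisfy
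\[
\frac{(k+1)(2i+j+2k+3+e)}{i+k+2}\,S(i,j+e,k)=\frac{(j+1)(2i+2j+k+3+e)}{i+j+2}\,S(i,j,k+e).
\]
\end{lemma}

\begin{proof}
For $\Xi$ this is read off from \eqref{Xi}. Let $p$ and $-p'$ be the coefficients of $E_{12}$ and $E_{23}$ in $\xi$. Write $\partial_{\pm\alpha},\partial_{12},\partial_{23}$ for the derivatives along $X_{\pm\alpha},E_{12},E_{23}$. Our choice of $\xi_0$ gives
\begin{gather*}
\partial_{\pm\alpha}x_0=0,\qquad\partial_\alpha x_1=p,\qquad\partial_\alpha x_2=2x_1,\qquad\partial_{-\alpha}x_1=2x_2,\qquad\partial_{-\alpha}x_2=p',\\
\partial_{23}x_0=-p,\qquad\partial_{23}x_1=0,\qquad\partial_{12}x_0=-p',\qquad\partial_{12}x_2=0.
\end{gather*}
On $\CO$ we also have
\[
x_0\partial_{23}x_2-x_2\partial_{23}x_0=x_1^2,\qquad x_0\partial_{12}x_1-x_1\partial_{12}x_0=x_2^2.
\]
To see the first identity, note that $x_0$ and $x_2$ each generate a two dimensional module for the lower right $\SL_2$. The left side is their determinant, so it is invariant under this $\SL_2$. It is killed by the derivative along $E_{21}$, because $[E_{21},E_{23}]=0$. Both sides are thus $\bar N$-invariant, of the same degree and the same $T$-weight. By Lemma \ref{geom}(1) they are proportional, and both equal $1$ at $\xi_0$. The second identity is proved in the same way.

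For $m_{i,j,k}=x_0^ix_1^jx_2^k$, these formulas give
\begin{equation}\label{monomials}
\begin{aligned}
(i+k+1)\partial_\alpha m_{i,j,k}+j\,\partial_{23}m_{i+1,j-1,k}&=k(2i+j+2k+2)\,m_{i,j+1,k-1},\\
(i+j+1)\partial_{-\alpha}m_{i,j,k}+k\,\partial_{12}m_{i+1,j,k-1}&=j(2i+2j+k+2)\,m_{i,j-1,k+1}.
\end{aligned}
\end{equation}
Put $\phi=\bar x_1x_2\abs{x_0}^i\abs{x_1}^j\abs{x_2}^k$, with $i,j,k$ of large real part. Here and below, bars are to be ignored if $F=\BR$. The operator $\partial_\alpha-\bar\partial_{-\alpha}$ comes from the complexified Lie algebra of $K_2$. Hence
\begin{equation}\label{parts}
\int_Xf^\circ\,\partial_\alpha\phi=\int_Xf^\circ\,\bar\partial_{-\alpha}\phi.
\end{equation}
For the same reason, $\partial_{23}$ and $\bar\partial_{12}$ may be replaced under the integral sign by derivatives along $\bar N$, which kill monomials. So the second terms in \eqref{monomials} integrate to zero. If $F=\BR$, apply \eqref{monomials} to the two sides of \eqref{parts} with the exponents $(i,j+1,k+1)$. If $F=\BC$, use the holomorphic exponents $(i,j,k+1)$ on the left and the antiholomorphic exponents $(i,j+1,k)$ on the right. In both cases we obtain the stated equation.
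\end{proof}

\begin{proof}[Proof of \eqref{spherical}]
Fix $s$ and regard $S/\Xi$ as a function of $\mu$. By Lemma \ref{difference}, it is unchanged when $\mu_2$ is multiplied by $\nu^e$. Let $\varphi^\circ\in\pi_\mu$ be the spherical vector with $\varphi^\circ(1)=1$. By \eqref{ZL}, $S/\Xi$ is a constant times
\[
d(\om)\,Z(c(\mu)W_{\varphi^\circ},f^\circ)/L(\om,\pi_\mu).
\]
Jacquet's functional equation \cite{Ja1} says that $c(\mu)W_{\varphi^\circ}$ is symmetric in $\mu_1,\mu_2,\mu_3$. So $S/\Xi$ is unchanged when any $\mu_l$ is multiplied by $\nu^e$. For $i\ge0$ and $j,k\in e\BZ_{\ge0}$, its value at $(i,j,k)$ therefore equals its value at $(i+j+k,0,0)$. At that point $S=(Mf^\circ)(E_{31})$, and the Gindikin--Karpelevich formula for \eqref{five} gives
\[
S=\frac{\zeta(s-1)\zeta(2s-1)\zeta(3s-2)}{\zeta(s+1)\zeta(2s)\zeta(3s)}=\Xi.
\]
Thus $S=\Xi$ for $i\ge0$ and $j,k\in e\BZ_{\ge0}$.

For fixed $i,k\ge0$, both functions are holomorphic in $\Re j\ge0$, and both are $O(C^{\Re j}(1+\abs{j})^C)$ there for some $C$. For $S$ this holds because $\abs{x_1}/\norm{\xi}$ is bounded. For $\Xi$ it follows from Stirling's formula, since the coefficients of $j$ add up to $8$ in both the numerator and the denominator of \eqref{Xi}. The same holds with $j$ and $k$ interchanged. Carlson's theorem, applied first in $j$ and then in $k$, gives $S=\Xi$ for all $i,j,k\ge0$. The identity follows everywhere by continuation.
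\end{proof}

\end{document}
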